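\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Optimal Helson--Szeg\H{o} representations]
{The optimal bounds in the Helson--Szeg\H{o} representation of $\mathcal{A}_2$ weights}
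\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $K>1$ we characterize the compact convex sets $\Omega\subset\R^2$ such that each weight of Poisson $\mathcal A_2$ characteristic at most $K$ satisfies $\log w=c+u+Hv$ with $(u,v)\in\Omega$. The criterion is given by an obstacle problem in the plane. For rectangles it yields an exact variational formula for the best bound on $\|u\|_\infty$ compatible with a given bound on $\|v\|_\infty$. We evaluate this bound up to an absolute additive constant in the whole range of both parameters. The critical bound on $v$ is $\frac\pi2\sqrt{1-1/K}$. It is not attained, and we find the blow-up of $\|u\|_\infty$ there, including the constant term.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Helson and Szeg\H{o} \cite{HS} and of Hunt, Muckenhoupt and Wheeden \cite{HMW} together say that a weight $w$ on the unit circle lies in $\mathcal A_2$ exactly when
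\begin{equation}\label{HS}
\log w=c+u+Hv
\end{equation}
with a constant $c$ and real $u,v\in L^\infty$, $\|v\|_\infty<\frac\pi2$. Grigoriadis, Paparizos and Psaromiligkos \cite{GPP} recently proved this equivalence without weighted estimates for $H$. Their main inequality depends on the weight only through the Poisson characteristic
\[
[w]_P=\sup_{\D}\,Pw\cdot P(w^{-1}),
\]
which is finite precisely on $\mathcal A_2$ \cite[Lemma 2.2]{GPP}. We determine, for each value of this characteristic, how small $u$ and $v$ can be taken.

Fix $K>1$ and put
\[
k=\sqrt K,\qquad \alpha=\sqrt{1-1/K},\qquad \beta_K=\frac{\pi\alpha}2 .
\]
Call a nonempty compact convex set $\Omega\subset\R^2$ \emph{admissible} if every weight with $[w]_P\le K$ has a representation \eqref{HS} with $(u,v)\in\Omega$ almost everywhere. Let $M_K(\beta)$ be the least $M$ for which $[-M,M]\times[-\beta,\beta]$ is admissible, and $\infty$ if there is none.

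Write $\psi_q(z)=\sqrt{q^2+x^2}$ for $z=x+iy$. A \emph{star} is a closed set $E\subset\C$ which is star-shaped about $0$ and contains a point other than $0$. Let $T_E$ be the largest subharmonic function on $\C$ such that
\[
T_E\le\psi_k\ \text{ on }\C,\qquad T_E\le\psi_1\ \text{ on }E.
\]
Let $\nu_E$ be the restriction of the measure $\Delta T_E$ to $E$, and let $\sigma_E$ be the image of $|z|^{-1}d\nu_E(z)$ under $z\mapsto z/|z|$. Finally, $S_\Omega$ is the surface measure of $\Omega$, that is, the image on $\T$ of arc length on $\partial\Omega$ under the outer normal map.

\begin{theorem}\label{main}
The set $\Omega$ is admissible if and only if $\sigma_E\le S_\Omega$ for some star $E$.

For rectangles only crosses are needed. For $0<a,b\le\infty$ and $E=[-a,a]\cup[-ib,ib]$ put
\[
M(a,b)=\frac12\int_0^b\frac{d\nu_E(it)}t,\qquad
\beta(a,b)=\frac12\int_0^a\frac{d\nu_E(t)}t .
\]
Then, with $\min\emptyset=\infty$,
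\begin{equation}\label{exact}
M_K(\beta)=\min\{M(a,b):\beta(a,b)\le\beta\}.
\end{equation}
\end{theorem}

We do not have a closed form for \eqref{exact}, but its size can be found throughout the range of $K$ and $\beta$.

\begin{theorem}\label{size}
Let $K>1$.
\begin{enumerate}
\item[(i)] Some weight with $[w]_P\le K$ has no representation \eqref{HS} with $u\in L^\infty$ and $\|v\|_\infty\le\beta_K$.
\item[(ii)] For $0<\eps\le1$,
\[
M_K\big((1+\eps)\beta_K\big)
=\alpha\log\bigg[\Big(K+\frac1{\sqrt\eps}\Big)\log\Big(1+\frac1{\sqrt{K\eps}}\Big)\bigg]+O(\alpha),
\]
and $M_K(\beta)=\frac\alpha2\log K+O(\alpha)$ for $\beta\ge2\beta_K$. The implied constants are absolute.
\item[(iii)] For fixed $K$, as $\eps\to0$,
\[
M_K\big((1+\eps)\beta_K\big)=\alpha\log\frac{\log(1/\eps)}{\sqrt{6\eps}}+o(1).
\]
\end{enumerate}
\end{theorem}

Since $\beta_K<\frac\pi2$, part (ii) contains the passage from $\mathcal A_2$ to the Helson--Szeg\H{o} condition. Neither weighted operator bounds nor the reverse H\"older inequality enter the proof.

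\subsection{Notation and conventions}
We write $m$ for normalized arc measure on $\T$, $P$ for the Poisson extension, and $H$ for the Fourier multiplier $-i\sgn n$. Polynomials are analytic, and $\D(z,r)$ is an open disk. The constants in $\lesssim$ and $\asymp$ are absolute. The support function of $\Omega$ is
\[
N(z)=\max_{(u,v)\in\Omega}(ux+vy).
\]
Recall that $S_\Omega=n''+n$ for $n(\theta)=N(e^{i\theta})$, so that $\Delta N=dr\,dS_\Omega$ in polar coordinates. We also use
\[
\Lambda_q(z)=\max_{t\in\R}(tx-q\cosh t)=x\arsinh(x/q)-\psi_q(z),
\qquad
\cD f(z)=\liminf_{t\uparrow1}\frac{f(z)-f(tz)/t}{1-t}.
\]
For smooth $f$ one has $\cD f=xf_x+yf_y-f$. In particular $\cD\Lambda_q=\psi_q$, or equivalently $\frac d{dt}(\Lambda_q(tz)/t)=\psi_q(tz)/t^2$. Also $\Delta\Lambda_q>0$, and $0<\Delta\psi_q=q^2/\psi_q^3\le1$ for $q\ge1$.

\subsection{Historical background}
For $\|v\|_\infty\le\frac\pi2+\eta$, the bound on $u$ supplied by \cite[Lemma 2.7]{GPP} is at least of order $\eta^{-1}\log K$. By Theorem \ref{size}, the best bound is $\frac12\log(K/\eta)+O(1)$ when $K\ge2$ and $1/K\le\eta\le1$.

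Operator estimates give other information. Petermichl and Wittwer \cite{PW} proved $\|H\|_{L^2(w)}\lesssim[w]_P$. Inserted in the argument of Helson and Szeg\H{o}, this gives $\|u\|_\infty\le\log K+C$ with $\|v\|_\infty\le\frac\pi2-c/K$. For large $K$ this is the upper bound in Theorem \ref{size}(ii) at one scale, $\eps\asymp1/K$. Carro, Naibo and Soria-Carro \cite{CNS} combined the sizes of $u$ and $v$ into a single Helson--Szeg\H{o} constant, and asked how it compares with the characteristic defined by intervals. Our results concern the Poisson characteristic only.

For the interval characteristic, $1/\alpha$ is Vasyunin's sharp reverse H\"older exponent \cite{V}; see also \cite{R}. The value $\beta_K$ is therefore the expected threshold. Part (i) of Theorem \ref{size} is close in spirit to Wolff's counterexample \cite{W} to an endpoint version of the Helson--Szeg\H{o} theorem.

Several ideas below are borrowed. The Hahn--Banach reduction and the use of touching upper supports follow \cite{GPP}. Reading the properties of a special function off its extremal definition is Burkholder's method \cite{Bu}. Bellman functions were applied to the related $H^1$--BMO pairing by Slavin and Volberg \cite{SV} and, with a sharp constant, by Ga{\l}\k{a}zka and Os\k{e}kowski \cite{GO}. The high-frequency substitution in Lemma \ref{splice} goes back to Bourgain \cite{Bo}; for transference results for weights see \cite{KT,SZ}.

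\subsection{The main estimate and the structure of the proof}
By duality, admissibility of $\Omega$ amounts to
\begin{equation}\label{dual}
\int_\T\Real F\,\log w\,dm\le\int_\T N(F)\,dm
\qquad\text{for all polynomials $F$ with }F(0)=0 .
\end{equation}
The Bellman function of this inequality depends on $Pw$, $P(w^{-1})$ and $F$. A Legendre transform in the first two variables leaves a function $g$ of one complex variable, and $\cD g$ is governed by the obstacle problem defining $T_E$.

Section \ref{sec:prep} prepares this reduction, and Section \ref{sec:main} carries it out in both directions. Section \ref{sec:size} proves Theorem \ref{size} by comparing $T_E$ with explicit barriers.

\section{Set-up and Preparation}\label{sec:prep}

We use standard potential theory, for which see \cite{AG}, and two elementary remarks. An \emph{upper support} of $f$ at $z$ is a superharmonic function near $z$ which majorizes $f$ and equals $f$ at $z$. First, a continuous function with an upper support at every point satisfies the local mean value inequality, so it is superharmonic. Second:
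\begin{equation}\label{segment}
\begin{gathered}
\text{if $f\ge0$ is continuous, $\Delta f$ is a signed measure, and $f=0$ on an open segment,}\\
\text{then the restriction of $\Delta f$ to that segment is nonnegative.}
\end{gathered}
\end{equation}
For a segment of $\R$, this follows by testing $\Delta f$ against $\chi(x)(1-|y|/\delta)_+$ with smooth $\chi\ge0$ and letting $\delta\to0$.

\begin{lemma}\label{duality}
Let $\log w\in L^1$. Then \eqref{dual} holds if and only if $\log w=c+u-Hv$ with $(u,v)\in\Omega$ almost everywhere. The set $\Omega$ is admissible if and only if \eqref{dual} holds whenever $[w]_P\le K$.
\end{lemma}

\begin{proof}
Since $\Imag F=H\Real F$ and $H^*=-H$, we have
\[
\int(u-Hv)\Real F\,dm=\int(u\Real F+v\Imag F)\,dm.
\]
So the representation implies \eqref{dual}. Conversely, by Hahn--Banach the left side of \eqref{dual} extends to a real-linear functional on complex $L^1$ dominated by $\int N(\cdot)\,dm$. It is given by a pair $u,v\in L^\infty$, and the domination forces $(u,v)\in\Omega$ almost everywhere. Then $\log w-u+Hv$ annihilates every $\Real F$, so it is constant. Finally, the reflection $\zeta\mapsto\bar\zeta$ preserves $[w]_P$ and reverses the sign of $H$.
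\end{proof}

\begin{lemma}\label{obstacle}
Let $E$ be a star. Then $T=T_E$ exists. With $D=\{T<\psi_k\}$, the following hold.
\begin{enumerate}
\item[(a)] $T$ is continuous, $\psi_1\le T\le\psi_k$, and $T=\psi_1$ on $E$. Moreover $\Delta T\le1$ off $E$, and $T$ is harmonic on $D\setminus E$.
\item[(b)] Let $f$ be subharmonic on an open set $G$, with $f\le\psi_k$ on $G$, $f\le\psi_1$ on $G\cap E$, and $\limsup f\le T$ at each point of $\partial G$. Then $f\le T$ on $G$.
\item[(c)] For $0<t<1$, the function $T^{[t]}(z)=\big(T(tz)^2+(1-t^2)x^2\big)^{1/2}$ is subharmonic, is at most $\psi_k$, and equals $\psi_1$ on $t^{-1}E$. The set $D$ is star-shaped about $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_1$ is a competitor. The upper regularization $T$ of the supremum of all competitors is subharmonic, and it differs from that supremum only on a polar set. Each point of $E$ lies on a segment in $E$, and a segment with a polar set removed is not thin at any point of the segment. Hence $T\le\psi_1$ on $E$, and $T$ is the largest competitor. In (b), replacing $T$ by $\max(T,f)$ on $G$ gives a competitor, which proves the claim.

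Let $h$ be the Poisson integral of $T$ in a disk $\D(z_0,r)$ whose closure misses $E$. The function $f=h-\frac14(r^2-|z-z_0|^2)$ has $\Delta f=1\ge\Delta\psi_k$, so $f\le\psi_k$, and (b) gives $T(z_0)\ge h(z_0)-r^2/4$. Thus $0\le\Delta T\le1$ off $E$, and $T$ is continuous there. At points of $E$, continuity follows from upper semicontinuity and $T\ge\psi_1$. If $z_0\in D\setminus E$ and $r$ is small, (b) applies to $h$ itself, so $T=h$.

The function $T^{[t]}$ is the Euclidean norm of two nonnegative subharmonic functions, so it is subharmonic. Its stated bounds are immediate. Hence $T^{[t]}\le T$, and $z\in D$ implies $T(tz)^2<K+t^2x^2$.
\end{proof}

The next lemma produces integral inequalities from functions of one complex variable.

\begin{lemma}\label{verify}
Let $[w]_P\le q^2$, let $F$ be a polynomial with $|F|<R$ on $\overline\D$, and let $N$ be any support function. Suppose that $\gamma$ is continuous on $\D(0,R)$, that $\gamma\ge\Lambda_1-N$, and that $\gamma$ has an upper support at every point where $\cD\gamma\le\psi_q$. Then
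\[
\int_\T\big(\Real F\log w-\cosh\log w-N(F)\big)\,dm\le\gamma(F(0)).
\]
\end{lemma}

\begin{proof}
For constant $w$, use Jensen's inequality and the definition of $\Lambda_1$. Otherwise let $U=Pw$, $V=P(w^{-1})$ and $h=P\log w$, so that $1<UV\le q^2$ on $\D$. Define
\[
A_t=\tfrac12(e^{-t}U+e^tV),\qquad B_{s,t}=sA_t+t\Real F+s\gamma(F/s),\qquad B=\inf_{s\ge1,\ t\in\R}B_{s,t}.
\]
We have $s\gamma(F/s)\ge-s-N(F)$, while $A_t\ge\sqrt{UV}>1$ and $A_t$ grows exponentially in $|t|$. So $B_{s,t}\to\infty$ locally uniformly on $\D$ as $s+|t|\to\infty$. Hence the infimum is attained and $B$ is continuous.

Fix a point of $\D$ and a minimizing pair $(s,t)$, and let $z$ be the value of $F/s$ at that point. Minimality in $t$ gives $\frac12(e^{-t}U-e^tV)=x$, whence $A_t=\sqrt{UV+x^2}\le\psi_q(z)$. Comparison with $B_{s/\theta,t}$ for $\theta<1$ gives
\[
\gamma(z)-\gamma(\theta z)/\theta\le(1/\theta-1)A_t.
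\]
Therefore $\cD\gamma(z)\le\psi_q(z)$, and $\gamma$ has an upper support at $z$. Substituting it for $\gamma$ in $B_{s,t}$ gives an upper support for $B$. Thus $B$ is superharmonic.

Since $U\ge e^h$ and $V\ge e^{-h}$,
\[
B_{s,t}\ge s\cosh(h-t)+t\Real F+s\Lambda_1(F/s)-N(F)\ge h\Real F-N(F).
\]
Also $B(0)\le B_{1,0}(0)=\int\cosh\log w\,dm+\gamma(F(0))$. Average over circles of radius $r$ and let $r\to1$.
\end{proof}

\begin{definition}
A \emph{test pair} $p=(\varphi,F)$ consists of a real $\varphi\in C(\T)$ with $[e^\varphi]_P<K$ and a polynomial $F$ with $F(0)=0$. We put $q_p=(\int e^\varphi dm\int e^{-\varphi}dm)^{1/2}\in[1,k)$ and
\[
J_p(z)=\max_{c\in\R}\int_\T\big((\varphi+c)\Real(z+F)-\cosh(\varphi+c)-N(z+F)\big)\,dm .
\]
\end{definition}

The maximizing $c$ satisfies $\int\sinh(\varphi+c)\,dm=x$, and hence $\int\cosh(\varphi+c)\,dm=\psi_{q_p}(z)$. If we add a constant to $\varphi$ so that $\int\sinh\varphi\,dm=0$, then $|\int\varphi\,dm|\le\log k$ and
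\[
J_p(z)=\Lambda_{q_p}(z)+\int_\T\big(\varphi\Real(z+F)-N(z+F)\big)\,dm.
\]
So the functions $J_p$ are locally Lipschitz, uniformly in $p$. For $t>0$ and $tp=(\varphi,tF)$, the same formula gives
\begin{equation}\label{scaling}
\frac{J_{tp}(tz)}t=J_p(z)+\int_1^t\psi_{q_p}(sz)\,\frac{ds}{s^2}.
\end{equation}

\begin{lemma}\label{splice}
Let $z\in\C$, $r\ge0$ and $q^2+4r(|x|+r)<K$. Let $p(\omega)$, $\omega\in\T$, be test pairs with $q_{p(\omega)}\le q$, constant on each arc of a finite partition of $\T$. Then there are test pairs $p_n$ with
\[
\liminf_nJ_{p_n}(z)\ge\int_\T J_{p(\omega)}(z+r\omega)\,dm(\omega),\qquad
\psi_{q_{p_n}}(z)\to\int_\T\psi_{q_{p(\omega)}}(z+r\omega)\,dm(\omega).
\]
\end{lemma}

\begin{proof}
Multiply both entries of $p(\omega)=(\varphi_\omega,F_\omega)$ by a continuous $\chi(\omega)\in[0,1]$ which vanishes at the endpoints of the arcs and equals $1$ off a set of small measure. By Jensen's inequality this increases neither $q_{p(\omega)}$ nor the characteristic, and it changes the two integrals as little as we please. We may thus assume that $p(\omega)$ depends continuously on $\omega$, with $\sup_\omega[e^{\varphi_\omega}]_P<K$.

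Let $\Phi(\omega,\zeta)=\varphi_\omega(\zeta)+c(\omega)$, where $c(\omega)$ is the maximizing constant for $J_{p(\omega)}(z+r\omega)$. Then $\Phi\in C(\T^2)$. Put $\varphi_n(\zeta)=\Phi(\zeta,\zeta^n)$. Let $F_n(\zeta)$ be $r\zeta+F_\zeta(\zeta^n)$, with each coefficient of $F_\zeta$ replaced by its Fej\'er mean of degree $n-1$. This is a polynomial vanishing at $0$, and the replacement error tends to zero uniformly.

If $f\in C(\T^2)$ has separately harmonic extension $\tilde f$, then
\begin{equation}\label{lacunary}
P[f(\zeta,\zeta^n)](\lambda)-\tilde f(\lambda,\lambda^n)\longrightarrow0\quad\text{uniformly for }\lambda\in\D.
\end{equation}
Indeed, by density it suffices to take $f=\omega^j\zeta^l$, and $\rho^{|j+nl|}-\rho^{|j|+n|l|}\to0$ uniformly for $\rho\in[0,1]$.

Every limit point of a sequence $(\lambda_n,\lambda_n^n)$ lies in $\T\times\overline\D$ or in $\overline\D\times\{0\}$. On the first set, the product of the extensions of $e^{\Phi}$ and $e^{-\Phi}$ is at most $\sup_\omega[e^{\varphi_\omega}]_P<K$. On the second set it equals
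\[
\big(P[\psi_{q_{p(\omega)}}(z+r\omega)]\big)^2-\big(P[\Real(z+r\omega)]\big)^2
\le q^2+(|x|+r)^2-(|x|-r)_+^2<K.
\]
Hence $p_n=(\varphi_n,F_n)$ is a test pair for large $n$. Now apply \eqref{lacunary} with $\lambda=0$. Taking $c=0$ in the definition of $J_{p_n}(z)$ gives the first assertion. The second follows from $q_{p_n}^2=(\int\cosh\varphi_n\,dm)^2-(\int\sinh\varphi_n\,dm)^2$ and $\int\sinh\varphi_n\,dm\to x$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

For $T=T_E$ and $0<\theta<1$ let $I_\theta(z)=\int_\theta^1(T(tz)-1)t^{-2}dt$. The measure $\Delta T$ has no atoms, and a change of variables gives, for test functions $\chi$,
\begin{equation}\label{radial}
\int\chi\,d(\Delta I_\theta)=\int\frac1{|z|}\int_{|z|}^{|z|/\theta}\chi\Big(r\frac z{|z|}\Big)\,dr\,d(\Delta T)(z).
\end{equation}

\begin{proposition}\label{sufficient}
If $\sigma_E\le S_\Omega$ for some star $E$, then $\Omega$ is admissible.
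\end{proposition}

\begin{proof}
For small $r$, the mean of $T-1$ over $|z|=r$ is $\frac1{2\pi}\int\log^+(r/|z|)\,d\nu_E$. Since $\sigma_E$ is finite, this mean is integrable against $r^{-2}dr$ near $0$. As $T-1$ is nonnegative and subharmonic, its maximum on $|z|\le r$ is at most three times its mean on $|z|=2r$. Hence $I_\theta$ converges locally uniformly as $\theta\to0$ to a continuous function $I_0$. Set
\[
\gamma=I_0-1-N.
\]
Then $\cD\gamma=T$. Also $\gamma\ge\Lambda_1-N$, because $T\ge\psi_1$ and $\Lambda_1(z)=-1+\int_0^1(\psi_1(tz)-1)t^{-2}dt$.

Let $\chi\ge0$ be supported in $D$. Since $D$ is star-shaped, only points $z\in D$ contribute to the right side of \eqref{radial}, and $\Delta T=\nu_E$ on $D$. Thus
\[
\int\chi\,d(\Delta I_0)\le\iint\chi(r\omega)\,dr\,d\sigma_E(\omega)\le\int\chi\,d(\Delta N),
\]
and $\gamma$ is superharmonic on $D$.

Let $[w]_P\le K$, $F(0)=0$ and $0<s<1$. Then $[w^s]_P\le K^s$, so Lemma \ref{verify} applies to $w^s$ and $tF$ with $q=k^s<k$. Divide by $t$, let $t\to\infty$, and then let $s\to1$. The result is \eqref{dual}.
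\end{proof}

For the converse we start with polygons, by which we mean convex hulls of finite sets.

\begin{proposition}\label{necessary}
Let $\Omega$ be a polygon, and suppose that \eqref{dual} holds for all $w=e^\varphi$ with $\varphi$ continuous and $[w]_P<K$. Then $\sigma_E\le S_\Omega$ for some star $E$. If $\Omega=[-M,M]\times[-\beta,\beta]$, one can take $E=[-a,a]\cup[-ib,ib]$ with $0<a,b\le\infty$.
\end{proposition}

\begin{proof}
The hypothesis says that $J_p(0)\le-q_p$ for every test pair. For $\delta\ge0$ define
\[
J_p^\delta=J_p-\delta(\psi_{q_p}^2-1),\qquad g^\delta=\sup_pJ^\delta_p,\qquad g=g^0 .
\]
These functions are finite and locally Lipschitz, $g^\delta\le g$, and $g^\delta\to g$ locally uniformly as $\delta\to0$. The pair $(0,0)$ gives $g^\delta\ge\Lambda_1-N-\delta x^2$, so $g(0)=-1$. By \eqref{scaling},
\begin{equation}\label{monotone}
\frac{g(tz)}t\ge g(z)+\int_1^t\psi_1(sz)\,\frac{ds}{s^2}\qquad(t\ge1).
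\end{equation}
Thus $(g-\Lambda_1+N)(tz)/t$ is nonnegative and nondecreasing in $t$. Consequently
\[
E=\{g=\Lambda_1-N\}
\]
is closed, contains $0$, and is star-shaped.

\smallskip
\emph{Step 1: an alternative.} Call $(p_n)$ maximizing at $z$ if $J^\delta_{p_n}(z)\to g^\delta(z)$. We claim:
\begin{enumerate}
\item[(A)] If $\delta\ge0$ and no maximizing sequence at $z$ has $q_{p_n}\to k$, then $g^\delta$ is superharmonic near $z$.
\item[(B)] If $\delta>0$ and $\cD g^\delta(z)<\psi_k(z)-\delta x^2$, then $g^\delta$ is superharmonic near $z$.
\end{enumerate}

In case (A), equicontinuity gives $q<k$ such that near $z$ the supremum may be restricted to pairs with $q_p\le q$. On a small circle about a nearby point, choose a piecewise constant family of almost maximizing pairs of this kind. Lemma \ref{splice} and the concavity of $\psi\mapsto-\delta\psi^2$ show that $g^\delta$ at the center is at least its mean over the circle.

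Now let $\delta>0$. Suppose that along two maximizing sequences at $z$ the numbers $q_p$ tend to $q$ and $q'$. Apply Lemma \ref{splice} with $r=0$, using one sequence on each half of $\T$. This gives
\[
g^\delta(z)\ge g^\delta(z)+\tfrac\delta4\big(\psi_q(z)-\psi_{q'}(z)\big)^2,
\]
so $q=q'$. Hence, if (A) does not apply, then $q_p\to k$ along every maximizing sequence at $z$. For $t<1$ choose $p=p_t$ with $J^\delta_{tp}(tz)\ge g^\delta(tz)-(1-t)^2$. By equicontinuity the pairs $tp_t$ are maximizing at $z$ as $t\to1$, so $q_{p_t}\to k$. By \eqref{scaling},
\[
J^\delta_p(z)-\frac{J^\delta_{tp}(tz)}t\ge\int_t^1\psi_{q_p}(sz)\,\frac{ds}{s^2}-\delta(1-t)x^2 .
\]
Therefore $\cD g^\delta(z)\ge\psi_k(z)-\delta x^2$. This proves (B).

\smallskip
\emph{Step 2: $g$ is subharmonic off $E$.} Take a closed disk $Q$ so small that $\min_Qg>\max_Q(\Lambda_1-N)$. Let $h$ be continuous on $Q$ and harmonic inside, with $h>g$ on $\partial Q$. Fix $z\in Q$, a test pair $p=(\varphi,F)$, and $R>|z|+\|F\|_\infty$. Put $q=[e^\varphi]_P^{1/2}<k$.

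Define $\gamma=\min(g^\delta,h)$ on $Q$ and $\gamma=g^\delta$ elsewhere. This function is continuous, and $\gamma\ge\Lambda_1-N-\delta R|\cdot|$ on $\D(0,R)$. Where $\gamma=h$, the function $h$ is an upper support. Near any other point $\gamma=g^\delta$. If $\delta>0$ is small, (B) provides an upper support at such a point of $\D(0,R)$ whenever $\cD\gamma\le\psi_q$. Lemma \ref{verify}, with the support function $N+\delta R|\cdot|$, gives $J_p(z)-\delta R^2\le h(z)$. Letting $\delta\to0$ and taking the supremum over $p$, we get $g\le h$ on $Q$, as required.

\smallskip
\emph{Step 3: the shape of $E$.} If $z\in E$ and $0<t<1$, then by \eqref{scaling}
\[
\frac{g(tz)-J_{tp}(tz)}t\ge\int_t^1(\psi_{q_p}-\psi_1)(sz)\,\frac{ds}{s^2}.
\]
So $q_p\to1$ along maximizing sequences at $tz$. By (A), $g$ is superharmonic near $tz$, and in particular near $0$.

If $E=\{0\}$, then Step 2 makes $g$ harmonic in a punctured neighborhood of $0$, hence near $0$. The harmonic function $\cD g$ is then at least $\psi_1$ by \eqref{monotone}, and it equals $1$ at $0$. This contradicts the minimum principle, so $E$ is a star.

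The function $N$ is locally linear off the finitely many rays normal to the sides of $\Omega$. There $\Lambda_1-N$ is strictly subharmonic, so a superharmonic function cannot touch it from above. Hence $E$ lies in these rays.

\smallskip
\emph{Step 4: comparison with $T=T_E$.} Fix $\tau>1$ and $\eta>0$, and put $f=T^{[1/\tau]}-\eta$. By Lemma \ref{obstacle}(c), $f$ is subharmonic, $f\le\psi_k-\eta$, and $f\le\psi_1$ on $\tau E$. Consider the continuous functions
\[
\Psi^\delta(z)=\max_{1\le t\le\tau}\bigg(g(z)-\frac{g^\delta(tz)}t+\int_1^tf(sz)\,\frac{ds}{s^2}\bigg).
\]
By \eqref{monotone}, $0\le\Psi^0\le k$ and $\Psi^0=0$ on $E$.

Take a closed disk in $\{\Psi^0>0\}$. For small $\delta>0$ and every $z$ in this disk, the maximum is attained at some $t>1$. Comparison with smaller values of $t$ gives
\[
\cD g^\delta(tz)\le f(tz)\le\psi_k(tz)-\eta.
\]
If $\delta$ is small enough, (B) shows that $g^\delta$ is superharmonic near $tz$. By Step 2, the expression being maximized, with this $t$ fixed, is subharmonic near $z$, and it touches $\Psi^\delta$ from below. So $\Psi^\delta$ is subharmonic in the disk, and so is the uniform limit $\Psi^0$. It follows that $\Psi^0$ is subharmonic on $\C$. Being bounded, it is constant, and thus zero.

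Consequently the locally Lipschitz function $t\mapsto g(tz)/t$ has derivative at least $f(tz)/t^2$ wherever it is differentiable. Let $\eta\to0$ and $\tau\to1$, integrate over $[\theta,1]$, and use $g\ge\Lambda_1-N$. We obtain
\begin{equation}\label{compare}
g(z)+N(z)\ge\frac{\Lambda_1(\theta z)}\theta+\int_\theta^1T(tz)\,\frac{dt}{t^2}\qquad(0<\theta<1),
\end{equation}
with equality on $E$.

\smallskip
\emph{Step 5: conclusion.} Let $\{r\omega:0<r<R\}$ be a maximal open radial segment of $E$. Near it $g$ is superharmonic. So on this segment the Laplacian of the left side of \eqref{compare} is at most $S_\Omega(\{\omega\})\,dr$. By \eqref{segment} and \eqref{radial},
\[
\int_{\theta r}^r\frac{d\nu_E(s\omega)}s\le S_\Omega(\{\omega\})\qquad\text{for almost every }r\in(0,R).
\]
Let $\theta\to0$ and $r\to R$. Since $\nu_E$ has no atoms and $E$ lies in finitely many rays, this gives $\sigma_E\le S_\Omega$.

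For a rectangle $N=M|x|+\beta|y|$, and $E$ lies in the coordinate axes. Replacing $(\varphi,F)$ by $(-\varphi,-F)$ or by $(\varphi(\bar\zeta),\overline{F(\bar\zeta)})$ shows that $g$ is even in $x$ and in $y$. So $E=[-a,a]\cup[-ib,ib]$. Suppose that one of $a,b$ is zero. Then near $0$ the function $T-\psi_1$ is positive and superharmonic on both sides of $E$. By Hopf's lemma and \eqref{segment}, $\nu_E$ dominates a positive multiple of length near $0$. This makes $\sigma_E$ infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a cross, $\sigma_E$ has mass $2\beta(a,b)$ at each of $\pm1$ and $2M(a,b)$ at each of $\pm i$. The corresponding masses of $S_\Omega$ for the rectangle are $2\beta$ and $2M$. So the two propositions give \eqref{exact}.

It remains to prove necessity for a general admissible $\Omega$. Choose polygons $\Omega_n\supset\Omega$ converging to $\Omega$, so that $S_{\Omega_n}\to S_\Omega$ weakly, and stars $E_n$ with $\sigma_{E_n}\le S_{\Omega_n}$. Along a subsequence, $\dist(\cdot,E_n)\to\dist(\cdot,E)$ locally uniformly for a closed star-shaped set $E\ni0$.

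The functions $T_n=T_{E_n}$ lie between $\psi_1$ and $\psi_k$, and they are equicontinuous at each point. Off $E$ this follows from $0\le\Delta T_n\le1$. At a nonzero point of $E$ it follows from the two-constants theorem in a slit disk, because $T_n=\psi_1$ on segments $[0,z_n]$ with $z_n$ tending to that point. At $0$ it holds because the nonnegative subharmonic function $T_n-1$ has mean at most $r\sigma_{E_n}(\T)+r^2/4$ on $|z|=r$.

We may therefore assume that $T_n\to T$ locally uniformly. The limit is subharmonic, equals $\psi_1$ on $E$, and is harmonic on $\{T<\psi_k\}\setminus E$. As in Step 3, the minimum principle excludes $E=\{0\}$. The function $T_E-T\ge0$ is bounded, is subharmonic where it is positive, and vanishes on $E$. Hence $T=T_E$.

On any compact subset of $D=\{T<\psi_k\}$ we have $\Delta T_n=\nu_{E_n}$ for large $n$. So $\nu_{E_n}\to\nu_E$ vaguely in $D$. For continuous $\chi\ge0$ on $\T$ this gives
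\[
\int\chi\,d\sigma_E\le\liminf_n\int\chi\,d\sigma_{E_n}\le\int\chi\,dS_\Omega.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{size}}\label{sec:size}

From now on $E=[-a,a]\cup[-ib,ib]$ with $a,b>0$, and $T=T_E$, $\nu=\nu_E$. The function $T$ is even in $x$ and in $y$. By \eqref{segment}, a barrier which agrees with $T$ along an arm of $E$ bounds the density of $\nu$ there by twice its normal derivative. We use this without further comment. Put
\[
L=K\alpha,\qquad\mu=\frac\pi{2L},\qquad d_0=2k\alpha=2\sqrt{K-1}.
\]
The line $1+\alpha t$ is tangent to $\psi_k$ at $t=L$. Let $\ell(t)=1+\alpha t$ on $[0,L]$ and $\ell=\psi_k$ on $[L,\infty)$. This function is convex and increasing, and
\begin{equation}\label{gap}
\psi_k(x)-\ell(x)=\frac{(K-1)(1-x/L)^2}{\psi_k(x)+\ell(x)}\qquad(0\le x\le L).
\end{equation}

For $a<\infty$ let $\rho(z)=|\Real\sqrt{z^2-a^2}|$. This function is subharmonic, is at most $|x|$, and vanishes on $[-a,a]\cup i\R$. Let $\mathcal E_A$ be the ellipse with horizontal semi-axis $a\sqrt{1+A^2}$ and vertical semi-axis $aA$. In it $\rho\le|x|/\sqrt{1+A^{-2}}$, with equality on the boundary.

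Let $G\subset\{x>0\}$ be a simply connected domain containing a half-disk centered at $0$. We write $\kappa_G$ for its Poisson kernel with pole at $0$, normalized so that $\kappa_G-x/|z|^2$ is bounded. It increases with $G$. For the strip $0<x<L$ it is
\begin{equation}\label{strip}
\kappa(z)=\Real(\mu\cot\mu z)=\frac{\mu\sin2\mu x}{\cosh2\mu y-\cos2\mu x}\le\frac{\mu^2x}{\sinh^2\mu y}.
\end{equation}

\begin{lemma}\label{green}
Near the origin $T-1=O(|z|^{3/2})$ and $\nu(\D(0,r))=O(r^{3/2})$, with constants depending on $K,a,b$. If $h_G$ is harmonic in $G$ with boundary values $T$ and $h_G-x$ is bounded, then
\[
\int_G\kappa_G\,d(\Delta T)=\pi\,\partial_xh_G(0).
\]
\end{lemma}

\begin{proof}
On a small quarter-disk, compare $T-1$ with a multiple of $|z|^{3/2}\cos\frac32(\arg z-\frac\pi4)$. This gives the first bound, and Jensen's formula gives the second.

The function $h_G-T$ is the Green potential of $\Delta T$ in $G$. Evaluate it at $t(1+i)$, divide by $t$, and let $t\to0$. By the first bound, and since $h_G=1$ on the imaginary axis near $0$, the limit is $\partial_xh_G(0)$. The Green function divided by $t$ tends to $\kappa_G/\pi$. On the support of $\Delta T$ it is bounded by a fixed multiple of $\kappa_G$. Near $0$, where that support is real, this follows from the formula for the half-plane; elsewhere it follows from the boundary Harnack inequality. Fatou's lemma shows that $\kappa_G$ is integrable, and dominated convergence finishes the proof.
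\end{proof}

\begin{lemma}\label{lower}
We have $M(a,b)\ge\alpha\log\frac b{e\alpha}$, and $M(a,b)\ge\alpha\log\frac{2b}a$ if $a<\infty$. If $a\le\alpha/2$, then
\begin{equation}\label{density}
d\nu(t)\ge2(\alpha-a)\frac{t\,dt}{\sqrt{a^2-t^2}}\qquad\text{on }(0,a).
\end{equation}
If $b<\infty$ and $\beta(a,b)\le(1+\eps)\beta_K$, then
\begin{align}
\mu(b+2d_0)&\ge\theta\arsinh\frac{1-\theta}{3\sqrt{K\eps}}\qquad(0<\theta<1),\label{lowerb}\\
\mu\min(a,\alpha)&\lesssim\sqrt\eps.\label{uppera}
\end{align}
For fixed $K$ and $\eps\to0$, the same hypotheses give $\mu a\le(1+o(1))\sqrt{6\eps}$.
\end{lemma}

\begin{proof}
\emph{The vertical arm.} Let $\rho_1=(|x|-\frac{2\alpha}\pi\arctan|x/y|)_+$. Squaring shows that $\ell(t)\le\psi_1(t+\alpha)$ for $t\ge0$, so $\ell(\rho_1)\le\psi_1$ on both axes. Lemma \ref{obstacle}(b), applied in each quadrant, gives the first inequality in
\begin{equation}\label{minorants}
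T\ge\ell(\rho_1),\qquad T\ge\ell(\rho).
\end{equation}
The second holds because $\ell(\rho)$ is a competitor. Hence $d\nu(iy)/dy$ is at least $2\alpha(1-\alpha/y)_+$ and at least $2\alpha y/\sqrt{y^2+a^2}$ on $(0,b)$. Integration gives the two bounds for $M(a,b)$.

\emph{The horizontal arm.} If $a\le\alpha/2$, then in $\mathcal E_1$
\[
\psi_1+(\alpha-a)\rho\le1+\frac{x^2}2+\frac{(\alpha-a)|x|}{\sqrt2}\le1+\frac{\alpha|x|}{\sqrt2}.
\]
The right side is at most $\psi_k$, and on $\partial\mathcal E_1$ it equals $1+\alpha\rho\le T$. So $T\ge\psi_1+(\alpha-a)\rho$ in $\mathcal E_1$, which gives \eqref{density}.

If $a>\alpha/2$, consider on $(0,\alpha/2)\times(0,4\alpha)$ the function
\[
f=\psi_1+\frac{\alpha^2}{4\pi}\sin\frac{2\pi x}\alpha\cdot\frac{\sinh(2\pi y/\alpha)}{\sinh8\pi}\le1+\frac34\alpha x .
\]
It equals $\psi_1$ on three sides and is at most $\ell(\rho_1)$ on the top side. So $f\le T$, and $d\nu(t)\gtrsim\alpha\sin(2\pi t/\alpha)\,dt$ on $(0,\alpha/2)$. In both cases
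\begin{equation}\label{moment}
\int_0^{\min(a,\alpha)}t\,d\nu(t)\gtrsim\alpha\min(a,\alpha)^2 .
\end{equation}

\emph{Contact with the obstacle.} Let $y_0\ge b+d_0$. On the square $|x|,|y-y_0|<d_0$, consider the harmonic function $f=k+(x^2-(y-y_0)^2)/(4k)$. It is at most $\psi_k$, because $\psi_k+k\le4k$ there. On the vertical sides $f\le2k-1/k\le\sqrt{4K-3}=\psi_1$. On the horizontal sides $f\le\psi_k-(K-1)/k\le\psi_1$. Thus $f\le T$, and
\begin{equation}\label{contact}
T(iy_0)=k\qquad(y_0\ge b+d_0).
\end{equation}

Next let $z_0=(3+3000i)L$. On $\overline{\D(z_0,L)}$ we have $\Delta\psi_k\ge1/(64K^2)$. Since $\ell'\le4\alpha$ on $[0,4L]$, \eqref{minorants} gives there
\[
\psi_k-T\le4\alpha(x-\rho_1)\le\frac{32\alpha^2}{2999\pi}<\frac{\alpha^2}{256}.
\]
So Lemma \ref{obstacle}(b) applies to $\psi_k-|z-z_0|^2/(256K^2)$ on this disk, and $z_0\notin D$. Because $D$ is star-shaped, it misses the whole ray $\{tz_0:t\ge1\}$.

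\emph{The size of $a$ and $b$.} Let $G=D\cap\{x>0\}$. Let $Q$ be the bounded harmonic function in the strip $0<x<\theta L$ with boundary value $\frac14(1-\theta)^2(k-1)$ on $i[b+d_0,b+2d_0]$ and $0$ elsewhere. Extend it by zero to $x\ge\theta L$. Comparison with the half-plane and \eqref{gap} give, in the strip,
\[
Q\le\tfrac14(1-\theta)^2(k-1)\min(1,k/x)\le\frac{(1-\theta)^2(K-1)}{2(k+x)}\le\psi_k-\ell.
\]
With \eqref{contact}, this shows that the subharmonic function $\ell(x)+Q$ is at most $T$ on $\partial G$. Hence it is at most $h_G$, and $\partial_xh_G(0)\ge\alpha+\partial_xQ(0)$. In $G$ the measure $\Delta T$ is carried by the horizontal arm. Lemma \ref{green} therefore gives
\begin{equation}\label{excess}
\pi\alpha\eps\ge2\beta(a,b)-\pi\alpha\ge\pi\partial_xQ(0)+\int_0^a\Big(\frac1t-\kappa_G(t)\Big)d\nu(t).
\end{equation}
Both terms on the right are nonnegative. The Poisson formula for the strip and $k-1\ge k\alpha^2/2$ give
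\[
\pi\partial_xQ(0)=\frac{(1-\theta)^2(k-1)}4\int_{b+d_0}^{b+2d_0}\frac{(\mu/\theta)^2\,dy}{\sinh^2(\mu y/\theta)}
\ge\frac{\pi^2\alpha(1-\theta)^2}{16K\sinh^2(\mu(b+2d_0)/\theta)},
\]
and \eqref{lowerb} follows.

The domain $G$ lies in the right half-plane slit along $\{tz_0:t\ge1\}$. By Hopf's lemma in that slit domain and scaling, $1/t-\kappa_G(t)\gtrsim t/L^2$ for $0<t\le\min(a,L)$. Now \eqref{moment} and \eqref{excess} give \eqref{uppera}.

Finally, fix $K$ and let $\eps\to0$. Then $a\to0$ by \eqref{uppera}. The largest convex function of $x$ which is at most $\psi_k$ everywhere and at most $1$ on $[-a,a]$ is a competitor. It equals $\psi_k$ for $|x|\ge L_a$, where $L_a\to L$. So $G$ lies in the strip $0<x<L_a$, and $\cot s\le1/s-s/3$ gives $1/t-\kappa_G(t)\ge(1-o(1))\mu^2t/3$. By \eqref{density}, $\int_0^at\,d\nu\ge\frac\pi2(\alpha-a)a^2$. Hence \eqref{excess} yields $\eps\ge(1-o(1))\mu^2a^2/6$.
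\end{proof}

\begin{lemma}\label{upper}
Let $a\le\alpha/2$ and $2d_0\le b<\infty$, and let $A\ge1$ satisfy $a\sqrt{1+A^2}\le\alpha$. Put
\[
\tau(y)=\frac{\pi^2}{4K\sinh^2\mu y},\qquad r(A)=\sqrt{1+A^{-2}}\,\arsinh A-\log2A.
\]
Then, with an absolute constant $C$,
\begin{align}
2\beta(a,b)&\le\pi\alpha(1+\tau(b))+\Big(\frac{1-\mu a\cot\mu a}{a^2}+\frac{2\mu^2}{\sinh^22\mu b}\Big)\int_0^at\,d\nu(t),\label{upperbeta}\\
M(a,b)&\le\alpha\big(1+\tau(b/2)\big)\Big(\log\frac{2b}a+r(A)\Big)+3a\sqrt A+C\alpha\frac{d_0}b .\label{upperM}
\end{align}
\end{lemma}

\begin{proof}
On $(0,L)$ we have $\ell(x)\ge x/\alpha$ and $x\kappa(x)\ge1-x/L$. So \eqref{gap} gives $\psi_k(x)-\ell(x)\le\frac12\alpha(K-1)\kappa(x)$. In the rectangle $G=(0,L)\times(-b,b)$, the maximum principle and \eqref{strip} now yield
\begin{equation}\label{majorant}
T\le h_G\le1+\alpha x+\frac{\alpha(K-1)}2\big(\kappa(z-ib)+\kappa(z+ib)\big)\le1+\alpha x\big(1+\tau(b-|y|)\big).
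\end{equation}
Hence $\int_0^a\kappa_G\,d\nu\le\pi\alpha(1+\tau(b))$ by Lemma \ref{green}. The maximum principle also gives $\kappa_G(z)\ge\kappa(z)-\kappa(z-2ib)-\kappa(z+2ib)$. Since $(1-s\cot s)/s^2$ increases with $s$, \eqref{upperbeta} follows from \eqref{strip}.

Put $\alpha'=\alpha(1+\tau(b/2))$. In the right half of $\mathcal E_A$, slit along $[0,a]$, we claim that
\[
T\le1+\alpha'\sqrt{1+A^{-2}}\,\rho+\min\Big\{\frac{ax}2,\ \sqrt a\,|z|^{3/2}\cos\Big(\frac32|\arg z|-\frac\pi4\Big)\Big\}.
\]
The right side is superharmonic there, because near real points $x>a$ the minimum is its first entry. The inequality holds on $\partial\mathcal E_A$ by \eqref{majorant}. It holds on $E$ because $\psi_1\le1+x^2/2$. This proves the claim. So the range $0<y<aA$ contributes at most $\alpha'\sqrt{1+A^{-2}}\arsinh A+3a\sqrt A$ to $M(a,b)$.

By \eqref{majorant} and $\tau(y)\le d_0^2/(4y^2)$, the range $aA<y<b-d_0$ contributes at most $\alpha'\log(b/(aA))+\alpha d_0/b$. Lastly, Jensen's formula at $ib$ gives $\nu(\D(ib,d_0))\lesssim\psi_k(2d_0)-1\lesssim\alpha d_0$. So the remaining range contributes $O(\alpha d_0/b)$. Adding the three parts gives \eqref{upperM}.
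\end{proof}

When $K\eps$ is large we use a long horizontal arm instead.

\begin{lemma}\label{long}
Let $9/K\le\eps\le1$, $a=\sqrt{K/\eps}$ and $b=2a$. Then $\beta(a,b)\le(1+\eps)\beta_K$ and $M(a,b)\le\alpha\log a+O(\alpha)$.
\end{lemma}

\begin{proof}
For $R\le b$, Lemma \ref{green} in a half-disk reads
\[
\mathcal C(R):=\int_{x>0}x\big(|z|^{-2}-R^{-2}\big)_+d(\Delta T)=\frac2R\int_{-\pi/2}^{\pi/2}\big(T(Re^{i\theta})-1\big)\cos\theta\,d\theta .
\]
Since $x\le T\le x+K/(2x)$, we have $\pi-4/R\le\mathcal C(R)\le\pi+\pi K/R^2$. With $I=\int_0^at\,d\nu$, the definition gives $\mathcal C(b)\ge2\beta(a,b)-I/b^2$ and $\mathcal C(b)-\mathcal C(a)\ge3I/b^2$. Using $1/a\le\eps/3$ and $\alpha\ge1-\eps/9$, we get
\[
2\beta(a,b)\le\frac43\mathcal C(b)-\frac13\mathcal C(a)\le\pi+\frac{\pi\eps}3+\frac4{3a}\le\pi\Big(1+\frac\eps2\Big)\le\pi\alpha(1+\eps).
\]

The proof of Lemma \ref{green} applies equally to $T-\psi_1$ in the upper half of $\D(0,a)$, since this function vanishes on the diameter. It gives
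\begin{align*}
\int_0^a\Big(\frac1y-\frac y{a^2}\Big)d\nu(iy)
&\le\iint_{y>0,\ |z|<a}\frac{y\,\psi_1''(x)}{|z|^2}\,dx\,dy+\frac2a\int_0^\pi(T-\psi_1)(ae^{i\theta})\sin\theta\,d\theta\\
&\le\int_\R\psi_1''(x)\log^+\frac a{|x|}\,dx+\frac{4k}a\le2\log a+O(1).
\end{align*}
The left side differs from $2M(a,b)$ by at most $\nu(\D(0,b))/a$. By Jensen's formula this is $\lesssim\psi_k(2b)/a\lesssim1$. So $M(a,b)\le\log a+O(1)$. Finally $a\le K$ and $1-\alpha\le1/K\le1/9$, which gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
(ii) We first show that
\begin{equation}\label{jump}
M_K(\beta)\ge\log k\qquad\text{for every }\beta.
\end{equation}
Let $\log w=j\sgn\Imag\zeta$, where $j>0$ and $\cosh j=k$. Then $[w]_P\le K$. Apply \eqref{dual} to $F=-2ir\zeta/(1-r\zeta)$, a uniform limit of polynomials. Here $\Real F$ has the sign of $\Imag\zeta$, $\|\Imag F\|_1\le2$, and $\|\Real F\|_1\to\infty$ as $r\to1$. Hence $M_K(\beta)\ge j\ge\log k$.

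Let $0<\eps\le1$, and write
\[
M=M_K((1+\eps)\beta_K),\qquad Y=\log\big(1+(K\eps)^{-1/2}\big),\qquad X=(K+\eps^{-1/2})Y.
\]
We must show that $e^{M/\alpha}\asymp X$. If $K\eps\ge9$, then $X\asymp\sqrt{K/\eps}$, and the upper bound follows from Lemma \ref{long} and \eqref{exact}. If $K\eps<9$, choose
\[
a=\min\Big(\frac\alpha2,\frac{\sqrt\eps}{10\mu}\Big),\qquad b=\frac2\mu\arsinh\frac{5\pi}{\sqrt{K\eps}} .
\]
Then $b/a\asymp X$ and $\tau(b/2)=\eps/100$. Also $b\ge2d_0$, since $\mu b/2\ge k^{-1}\arsinh5\pi>\pi/k=\mu d_0$. By Lemma \ref{green}, $\beta(a,b)$ is finite. As $\int_0^at\,d\nu\le2a^2\beta(a,b)$, \eqref{upperbeta} gives
\[
(1-\eps/50)\,\beta(a,b)\le(1+\eps/100)\beta_K,
\]
so $\beta(a,b)\le(1+\eps)\beta_K$. Since $K<9/\eps$, we have $\eps\log(2b/a)\lesssim1$. Thus \eqref{upperM} with $A=1$ gives $M\le\alpha\log X+O(\alpha)$.

For the lower bound, take $(a,b)$ attaining the minimum in \eqref{exact}. By Lemma \ref{lower}, $b<\infty$ and
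\[
e^{M/\alpha}\gtrsim\frac b{\min(a,\alpha)}\gtrsim(K+\eps^{-1/2})\,\mu b,\qquad \mu(b+2d_0)\gtrsim Y.
\]
If $b\ge d_0$, this gives $e^{M/\alpha}\gtrsim X$. If $b<d_0$, then $k^{-1}\log(1+\eps^{-1/2})\le Y\lesssim1/k$. So $\eps\gtrsim1$ and $X\asymp k$, and \eqref{jump} applies. The statement for $\beta\ge2\beta_K$ follows from the case $\eps=1$, monotonicity and \eqref{jump}.

\smallskip
(iii) For a minimizing pair, Lemma \ref{lower} gives $\mu a\le(1+o(1))\sqrt{6\eps}$. Letting $\eps\to0$ and then $\theta\to1$ in \eqref{lowerb} gives $2\mu b\ge(1-o(1))\log(1/\eps)$. The lower bound now follows from $M(a,b)\ge\alpha\log(2b/a)$.

For the upper bound fix $0<\theta<1$, and choose
\[
\mu a=\theta\sqrt{6\eps},\qquad\mu b=\tfrac12\log(1/\eps)+\log\log(1/\eps).
\]
Then $\tau(b)=o(\eps)$ and $\tau(b/2)=O(\sqrt\eps)$. As in (ii), \eqref{upperbeta} first gives $2\beta(a,b)\le\pi\alpha+o(1)$. Subtracting the measure in \eqref{density} from $\nu$ and using $t\le a^2/t$ on the remainder, we find
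\[
\int_0^at\,d\nu\le\frac\pi2(\alpha-a)a^2+a^2\big(2\beta(a,b)-\pi(\alpha-a)\big)\le\Big(\frac{\pi\alpha}2+o(1)\Big)a^2 .
\]
A second use of \eqref{upperbeta} gives $\beta(a,b)\le(1+\theta^2\eps+o(\eps))\beta_K$, which is at most $(1+\eps)\beta_K$ for small $\eps$. For fixed $A$, \eqref{upperM} gives
\[
M(a,b)\le\alpha\log\frac{\log(1/\eps)}{\theta\sqrt{6\eps}}+\alpha r(A)+o(1).
\]
Since $r(A)\to0$ as $A\to\infty$ and $\theta<1$ is arbitrary, (iii) follows.

\smallskip
(i) For real $\varphi\in L^1$, let $\mathcal M(\varphi)\in[0,\infty]$ be the infimum of $\|u\|_\infty$ over all representations $\varphi=c+u+Hv$ with $\|v\|_\infty\le\beta_K$. This quantity is M\"obius invariant, and it is lower semicontinuous on $L^1$ by Lemma \ref{duality}. By (iii), $M_K(\beta_K)=\infty$. So Propositions \ref{sufficient} and \ref{necessary} show that $\mathcal M$ is unbounded on the set $\mathcal W$ of continuous $\varphi$ with $[e^\varphi]_P<K$.

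Given $\varphi\in\mathcal W$ and $n$, choose $f\in\mathcal W$ with $f(-1)=0$ and $\mathcal M(f)>n+\|\varphi\|_\infty$. Put $f_r(\zeta)=f\big(\frac{\zeta-r}{1-r\zeta}\big)$, so that $\mathcal M(\varphi+f_r)>n$. As $r\to1$, the functions $f_r$ stay bounded and tend to zero uniformly away from $1$. Consider the Poisson integrals of $e^{\pm(\varphi+f_r)}$ at a convergent sequence of points of $\D$. Up to an error $o(1)$, we may replace $\varphi$ by $\varphi(1)$ if the limit point is $1$, and $f_r$ by $0$ otherwise. Hence
\[
\limsup_{r\to1}\,[e^{\varphi+f_r}]_P\le\max\big([e^\varphi]_P,[e^f]_P\big)<K.
\]
So $\{\mathcal M>n\}$ is open and dense in the $L^1$ closure of $\mathcal W$. By Baire's theorem, that closure contains some $\varphi$ with $\mathcal M(\varphi)=\infty$. Fatou's lemma gives $[e^\varphi]_P\le K$.
\end{proof}

\end{document}
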